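\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\li}{li}
\title[The Error Term in Progression Packings]{The Sharp Error Exponent in Bounded-Diameter Packings of Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $m_k(n)$ be the length of a shortest integer interval containing pairwise disjoint translates of the progressions $\{d,2d,\ldots\}\cap[1,n]$, $1\le d\le k$. Hou, Liu and Zhao found the leading term of $m_k(n)$ for $k\gg\sqrt n$. We find the exact exponent of the error term. If $u=\min\{k,\sqrt n\}$ and $\Theta$ is the supremum of the real parts of the zeros of the zeta function, then
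$m_k(n)=n\li(u)-\li(u^3)+O(n^{1+\Theta/2+\eps})$ uniformly for $2\le k\le n$, and no smaller exponent is admissible. For $\Theta=1/2$, as given by the recently announced proof of the Riemann hypothesis, the error is $O(n^{5/4}(\log n)^{O(1)})$, which is sharp up to the power of the logarithm.

The large primes are arranged in long chains in which consecutive progressions overlap almost as much as possible. Short detours steer the chains around gaps between primes, and Hall's theorem distributes the primes among the chains.
\end{abstract}
\maketitle

\section{Introduction}

To \emph{pack} finitely many finite sets of integers into $[N]=\{1,\ldots,N\}$ is to translate them so that they become pairwise disjoint subsets of $[N]$. For $d\in[n]$, let $A_d=\{d,2d,\ldots,\lfloor n/d\rfloor d\}$. For $D\subseteq[n]$, denote by $m_D(n)$ the smallest $N$ that allows a packing of $(A_d)_{d\in D}$, and abbreviate $m_k(n)=m_{[k]}(n)$ and $m(n)=m_n(n)$. The set of primes up to $u$ is $\cP(u)$.

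This problem is due to Alon, D\k{e}bski, Grytczuk and Przyby\l{}o~\cite{ADGP}, who also considered progressions of equal cardinality; see \cite{HLZ,MWWY} for later work on that variant. They placed $m(n)$ between $4/3-o(1)$ and $5/3+o(1)$ times $n^{3/2}/\log n$, and conjectured that the lower constant is correct. Hou, Liu and Zhao~\cite[Theorem~1.2]{HLZ} confirmed this. They showed that
\begin{equation}\label{eq:HLZ}
m(n)\sim m_{\cP(\sqrt n)}(n)\sim\frac{4n^{3/2}}{3\log n},
\qquad
m_k(n)\sim\Bigl(1-\frac{k^2}{3n}\Bigr)\frac{kn}{\log k},
\end{equation}
the second relation holding for $\sqrt n\ll k<\sqrt n$. Their construction handles the primes in tuples of fixed size, and it provides no rate of convergence.

The lower bounds in \eqref{eq:HLZ} come from the sum
\[
\Sigma(n,u)=\sum_{p\le u}(n-p^2).
\]
Our first theorem shows that this sum approximates $m_k(n)$ at least as accurately, in terms of exponents, as a smooth function approximates the sum itself. Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta$, and put
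\[
\nu=\min\{(4\Theta-2)/3,\ 1/3\}.
\]

\begin{theorem}\label{thm:sum}
Let $\eps>0$. Uniformly for $2\le k\le n$, with $u=\min\{k,\sqrt n\}$,
\[
\Sigma(n,u)-3n\le m_{\cP(u)}(n)\le m_k(n)\le\Sigma(n,u)+O_\eps\bigl(n^{(5+\nu)/4+\eps}\bigr).
\]
If $\Theta=1/2$, the error term is $O(n^{5/4}(\log n)^C)$ for an absolute constant $C$. If $k\le\sqrt{n/2}$, it is $O(n)$, whatever the value of $\Theta$.
\end{theorem}

The exponent $(5+\nu)/4$ never exceeds $4/3$ or $1+\Theta/2$. Our second theorem uses this to determine the error exponent in \eqref{eq:HLZ}. Write
\[
R_k(n)=m_k(n)-n\li(u)+\li(u^3),\qquad R(n)=\max_{2\le k\le n}|R_k(n)|.
\]

\begin{theorem}\label{thm:sharp}
We have
\[
\limsup_{n\to\infty}\frac{\log R(n)}{\log n}=1+\frac\Theta2 .
\]
If $\Theta=1/2$, then $R(n)\ll n^{5/4}(\log n)^C$, while $R(n)\gg n^{5/4}\log\log\log n/\log n$ for infinitely many $n$.
\end{theorem}

A proof of the Riemann hypothesis was announced in late 2026; see \cite{RH} for an account and \cite{Pintz} for an application. The two theorems above do not depend on it. Taking it as given, we obtain the following.

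\begin{corollary}\label{cor:RH}
Uniformly for $2\le k\le n$,
\[
m_k(n)=n\li(u)-\li(u^3)+O\bigl(n^{5/4}(\log n)^C\bigr),
\]
and $5/4$ cannot be replaced by a smaller number. In particular, both $m(n)$ and $m_{\cP(\sqrt n)}(n)$ equal $n\li(\sqrt n)-\li(n^{3/2})+O(n^{5/4}(\log n)^C)$.
\end{corollary}

Here is an outline of the proof. The difficulty lies in the primes between $\sqrt{n/2}$ and $\sqrt n$, for which three or more progressions must overlap. We make no choice of residue classes for them: $A_p$ is placed among the multiples of $p$, near $\lambda p^2$ for a half-integer \emph{label} $\lambda$. All intersection constraints are then met if these locations are almost equally spaced.

We first design such a chain with real numbers in place of primes. The chain must avoid intervals with few primes, and a fixed spacing is too rigid for that. However, raising the labels of two adjacent terms moves all later even terms one way and all later odd terms the other way, at almost no cost. This lets us choose a phase afresh after every short block. Each place in a block accepts many labels, and Hall's theorem assigns the primes to the places. The treatment of composite differences builds on \cite{ADGP,HLZ}.

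Section~\ref{sec:prelim} contains the auxiliary lemmas, Section~\ref{sec:large} packs the large primes, and Section~\ref{sec:proofs} proves the theorems.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $n$ is large, $x=\sqrt n$, and $p,q$ are primes. We write $|U|$ for the Lebesgue measure of a set of reals. Packings can be concatenated, so $m_D(n)$ is subadditive in $D$. Any $n$ consecutive integers contain a translate of $A_d$ in any prescribed class modulo $d$.

A probability law is \emph{dominated} by another if it is at most a constant multiple of it. We use Chernoff's bounds in the following form: if $X$ is a sum of independent variables with values in $[0,b]$, then $\Pr(X\ge t)\le2^{-t/b}$ for $t\ge6\E X$, and $\Pr(X\le\E X/2)\le\exp(-\E X/(8b))$.

\begin{lemma}[{\cite[Lemma~2.3]{HLZ}, after \cite{ADGP}}]\label{lem:lower}
For $2\le u\le x$, we have $m_{\cP(u)}(n)\ge\Sigma(n,u)-2u\pi(u)-n$.
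\end{lemma}

Put $w=x^\eps$ for a small fixed $\eps>0$. If $\Theta=1/2$, we also allow $w=(\log x)^B$ for a large absolute constant $B$. Exponents written as $O(1)$ do not depend on $B$. For a power of two $G$, a \emph{$G$-cell} is an interval $[lG,(l+1)G)\subseteq[x/2,x]$ with $l\in\Z$. It is \emph{good} if it contains at least $G/(10\log x)$ primes, and \emph{bad} otherwise. Let $E_G$ be the union of the bad $G$-cells.

\begin{lemma}\label{lem:cells}
If $w\le G\le x^{9/10}$, then $|E_G|\le x^{1+\nu}w/G$.
\end{lemma}

\begin{proof}
If $\Theta=1/2$, the Saffari--Vaughan form \cite{SV} of Selberg's estimate gives
\[
\int_{x/2}^{x}\bigl(\vartheta(y+G/2)-\vartheta(y)-G/2\bigr)^2\,dy\ll Gx\log^2x .
\]
The integrand is $\gg G^2$ on the left half of a bad cell, so $|E_G|\ll x\log^2x/G$.

Now let $w=x^\eps$ and let $\Theta$ be arbitrary. Fix $0<\theta<1$, and suppose that the zero-counting function satisfies $N(\sigma,T)\le T^{a(\sigma)(1-\sigma)+o(1)}$ with $a$ continuous. By Gafni and Tao \cite[Theorem~1.2]{GT}, the set of $y\in[x/2,x]$ with $\psi(y+y^\theta)-\psi(y)\le y^\theta/2$ has measure at most $x^{\mu+o(1)}$, where
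\[
\mu=\sup\bigl\{(1-\theta)(1-\sigma)a(\sigma)+2\sigma-1:\ 0\le\sigma\le\Theta,\ a(\sigma)\ge1/(1-\theta)\bigr\}.
\]
By the estimates of Ingham and Huxley \cite{Ingham,Huxley}, we may take $a(\sigma)=1/(1-\sigma)$, $3/(2-\sigma)$ and $3/(3\sigma-1)$ on $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1]$, respectively. Since $(1-\sigma)a(\sigma)\le1$, it follows that
\[
\mu+\theta-1\le\max_{\sigma\le\Theta}\bigl(\sigma-1/a(\sigma)\bigr)=\nu .
\]
Choose a multiple $\theta$ of $\eps/4$ with $Gx^{-\eps/2}\le x^\theta\le Gx^{-\eps/4}$. On a bad cell $\psi$ increases by at most $G/5$, so by averaging at least half of the cell lies in the exceptional set. Hence $|E_G|\le x^{1+\nu-\theta+o(1)}$, which suffices.
\end{proof}

Let $P^+(d)$ be the largest prime factor of $d$, with $P^+(1)=1$. The next lemma encodes prime factors one after another, as in known constructions of disjoint residue classes \cite{ES,Croot}.

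\begin{lemma}\label{lem:smooth}
For each prime $p$, all the $A_d$ with $P^+(d)=p$ can be packed into $[n]$.
\end{lemma}

\begin{proof}
Define $a(1)=0$ and $a(d)=\pi(P^+(d/p))+p\,a(d/p)$, where $p=P^+(d)$. We claim that the classes $a(d)\bmod d$ and $a(d')\bmod d'$ are disjoint if $d\ne d'$ and $P^+(d)=P^+(d')=p$. Suppose that they meet. Reducing modulo $p$ and using $\pi(p)<p$, we get $P^+(d/p)=P^+(d'/p)$. So $d/p$ and $d'/p$ both exceed $1$, and their classes meet as well. The claim follows by induction.
\end{proof}

The following lemma is a chain version of the two-prime overlap in \cite{ADGP}. Putting the residues of the multiples of a prime in arithmetic progression follows \cite{HLZ}.

\begin{lemma}\label{lem:small}
Let $q_1<\dots<q_t$ be primes with $\sqrt X<q_1$, $q_t\le\min\{X,x/\sqrt2\}$ and $q_{i+1}<2q_i$. Then all the $A_{mq_i}$ with $mq_i\le X$ can be packed into an interval of length $\sum_i(n-q_i^2)+O(Xq_t)$.
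\end{lemma}

\begin{proof}
Put $\delta_i=q_{i+1}-q_i$ and $\delta_0=\delta_t=1$. Place $A_{mq_i}$ in an interval $I_i$ of $n$ integers, inside the class $a_i+m\delta_{i-1}\delta_i$ modulo $q_i$. For fixed $i$ these classes are distinct. A common point of $A_{mq_i}$ and $A_{m'q_{i+1}}$ is congruent to
\[
z+m\delta_{i-1}q_{i+1}-m'\delta_{i+1}q_i\pmod{q_iq_{i+1}},
\]
where $z\equiv a_i\pmod{q_i}$ and $z\equiv a_{i+1}\pmod{q_{i+1}}$. The displayed number differs from $z$ by at most $b_i=2X(\delta_{i-1}+\delta_{i+1})$.

Let $I_{i+1}$ overlap the right end of $I_i$ in $(v,v+o_i]$, where $o_i=\max\{0,\lfloor q_iq_{i+1}-2b_i-q_i\rfloor\}$. Given $a_i$, choose $z\equiv a_i\pmod{q_i}$ in $(v-b_i-q_i,v-b_i]$ and put $a_{i+1}=z$. Then the overlap contains no common point. Nonconsecutive intervals are disjoint because $o_i\le n/2$. The total length is $tn-\sum o_i$, and $\sum b_i\ll Xq_t$.
\end{proof}

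\begin{lemma}\label{lem:top}
For $1\le Y\le x/2$, the $A_p$ with $x-Y<p\le x$ can be packed into an interval of length $O(n+xY^2)$.
\end{lemma}

\begin{proof}
Take $\lambda\in\Z+\frac12$ with $3Y\le\lambda\le4Y$, and place $A_p$ among the multiples of $p$ at distance less than $(n+1)/2$ from $\lambda p^2$. For $p<q$ we have $\lambda p(q-p)\ge(n+1-pq)/2$. Hence the two containing intervals meet only strictly between $(\lambda-\frac12)pq$ and $(\lambda+\frac12)pq$, which are consecutive multiples of $pq$.
\end{proof}

We next allow the label to vary. Let $\LL=2\Z+\frac12$.

\begin{lemma}\label{lem:chain}
There is an absolute $c_1>0$ with the following property. Let $p_1,\ldots,p_N$ be distinct primes in a subinterval of $[x/2,x]$ of length $\Delta$, and let $\lambda_i\in\LL\cap(0,K]$. Put
\[
y_i=\tfrac12(\lambda_i+\lambda_{i+1})p_ip_{i+1},\qquad
\gamma_i=y_i-y_{i-1}+\tfrac12p_i(p_{i-1}+p_{i+1}).
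\]
Suppose that $g\le n$, $K\Delta^2+x\Delta\le c_1g$, and, whenever these quantities are defined,
\[
g/2\le\lambda_{i+1}p_{i+1}^2-\lambda_ip_i^2\le2g,\qquad n<\gamma_i\le n+H .
\]
Then the $A_{p_i}$ can be packed into an interval of length $\sum_i(n-p_i^2)+N(H+\Delta^2)+O(n)$.
\end{lemma}

\begin{proof}
Give $p_1$ and $p_N$ their own intervals. For $1<i<N$, place $A_{p_i}$ among the multiples of $p_i$ in
\[
J_i=\bigl(y_{i-1}-\tfrac12p_{i-1}p_i,\ y_i+\tfrac12p_ip_{i+1}\bigr),
\]
an open interval of length $\gamma_i$ with integer endpoints. For $i<l$, put $y_{il}=\frac12(\lambda_i+\lambda_l)p_ip_l$. The numbers $y_{il}\pm\frac12p_ip_l$ are consecutive multiples of $p_ip_l$, so it suffices to show that $J_i\cap J_l$ lies strictly between them. This is immediate for $l=i+1$. With $Z_i=\lambda_ip_i^2$, we have
\[
y_{il}=\frac{Z_i+Z_l}2-\frac{p_i-p_l}2\Bigl(\frac{Z_i}{p_i}-\frac{Z_l}{p_l}\Bigr)
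=\frac{Z_i+Z_l}2+O\bigl(c_1(l-i)g\bigr).
\]
Thus, for $l\ge i+2$ and small $c_1$, both $y_{l-1}-y_{il}$ and $y_{il}-y_i$ exceed $g/8\ge x\Delta$. This gives $\inf J_l\ge y_{il}-\frac12p_ip_l$ and $\sup J_i\le y_{il}+\frac12p_ip_l$, as required.

The $y_i$ increase, so the total length is at most
\[
y_{N-1}-y_1+O(n)\le N(n+H)-\sum_{i<N}p_ip_{i+1}+O(n).
\]
Now use $2p_ip_{i+1}\ge p_i^2+p_{i+1}^2-\Delta^2$.
\end{proof}

\section{The large primes}\label{sec:large}

Put $\Lambda=x^{(1+\nu)/2}w^3$ and $Y_0=w^5\sqrt{x\Lambda}=o(x)$. This section proves the following.

\begin{proposition}\label{prop:large}
Let $x/\sqrt2<u\le x$. There is a set $\cQ$ of primes in $(x/\sqrt2-Y_0,u]$, containing all primes in $(x/\sqrt2,u]$, such that
\[
m_\cQ(n)\le\sum_{p\in\cQ}(n-p^2)+O(w^{10}x^2\Lambda).
\]
\end{proposition}

\subsection{Windows}

Let $G^*$ be the power of two in $[\Lambda/w^2,2\Lambda/w^2)$. Lemma~\ref{lem:cells} gives $|E_{G^*}|<G^*$, so every $G^*$-cell is good.

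Starting at the largest multiple of $G^*$ not exceeding $\min\{u,x-Y_0\}$, we cut out consecutive \emph{windows}, moving downwards until we reach $x/\sqrt2$. For the window with upper endpoint $x-Y$, put
\[
\kappa=Y/\Lambda,\qquad \ell=x/\kappa .
\]
Its length $L$ is a multiple of $G^*$ in $[w^2\ell,2w^2\ell]$. Write the window as $I=[P+L,P+2L)$, and put
\[
g=n-P^2,\qquad F=c_0g,\qquad W=\sqrt{F/(x\ell)},\qquad \eta=w^{-10}Y/x .
\]
Here $c_0$ is a small absolute constant. The implied constants in the estimates $O(F)$ and $O(W)$ below do not depend on it. Since $Y\ge Y_0$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
g\asymp xY,\qquad w^5\ll W\le\sqrt\kappa,\qquad W\ell\ll\sqrt{x\Lambda}=o(Y),\\
\kappa(W\ell)^2=F,\qquad w^6\le\ell/\kappa\le\Lambda/w^{10}.
\end{gathered}
\end{equation}

The \emph{scale} of $I$ is the least power of two $G\ge w^5\ell/\kappa$ such that
\begin{equation}\label{eq:scale}
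|E_G\cap[P-z,P+z]|\le\eta z\qquad\text{for all }z\ge L .
\end{equation}
Thus $w^{11}\le G\le G^*$. When a window is fixed, cells are $G$-cells and $E=E_G$. Finally, put
\[
H=w\kappa xG=o(g),\qquad g^*=g+H,
\]
and fix an odd integer $r\in[w,w+2]$.

\subsection{Templates}

Fix a window. A \emph{node} consists of a \emph{label} $\lambda\in\LL$ and a \emph{time} $Z$. Its \emph{position} is $\sqrt{Z/\lambda}$.

For $T\in[\kappa P^2,2\kappa P^2]$ and a \emph{phase} $e\in[0,F]$, the \emph{block} $(T,e)$ consists of the times
\[
T+ig^*+(-1)^ie\qquad(|i|\le r),
\]
called \emph{slots}; $i$ is the index of the slot. An \emph{option} of a time $Z$ is a point $t\in I$ with $Z/t^2\in\LL$. Choosing an option turns a slot into a node. Every slot has $\asymp w^2$ options, say more than $c_2w^2+1$.

An \emph{arm} of the block is specified by a sign $\sigma=\pm1$, a \emph{base label} $\lambda\in\LL\cap[T/P^2,T/P^2+w^2]$, an integer $j_0\in[W,2W]$ and a \emph{target phase} $e^*\in[2F,3F]$. Put $h=P^2/\lambda\asymp x\ell$ and
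\[
\Phi(j)=\lambda P^2\Bigl(\frac{\lambda+j}{\sqrt{\lambda(\lambda+2j)}}-1\Bigr).
\]
This is $hj^2/2$ times an analytic function of $j/\lambda$ with value $1$ at $0$. Hence, for $0\le j\ll W$,
\[
\Phi(j)\asymp hj^2,\qquad\Phi(j+1)-\Phi(j)\asymp h(j+1),\qquad\partial\Phi/\partial\lambda\ll\Phi/\kappa .
\]

Let $s=\lceil2\log\log x\rceil$ and $f_0=e^*-e\in[F,3F]$. For $1\le l\le s$, let $j_l\ge0$ be the largest integer with $4\Phi(j_l)\le f_{l-1}$, and put $f_l=f_{l-1}-4\Phi(j_l)$. Then $f_l\ll\sqrt{hf_{l-1}}+h$. Consequently $j_1\asymp W$, $j_l\ll\sqrt W$ for $l\ge2$, and $f_s\ll h$. Put
\[
\Xi=C_0x\ell W,\qquad j_{s+1}=\lfloor\Xi/(2h)\rfloor-j_0-2(j_1+\dots+j_s),
\]
where the absolute constant $C_0$ is so large that $j_{s+1}\asymp W$ whenever $\lambda\in[\kappa/2,4\kappa]$.

The nodes of the arm have the indices $\sigma(r+1),\sigma(r+2),\ldots,\sigma a$, where $a=r+1+4(s+2)$. In this order, their \emph{offsets} are given by the words
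\[
(0,j_0,0,0),\ (0,j_1,j_1,0),\ \ldots,\ (0,j_s,j_s,0),\ (0,j_{s+1},0,0),\ (0).
\]
Each word begins at an even index. A node with offset $j$ and index $i$ has label $\lambda+2j$ and time $T+ig^*+(-1)^ie+\xi_i$. Here $\xi_i$ is a sum of contributions from the words. A word contributes nothing to its first node or to earlier nodes, and otherwise contributes as follows:
\[
\begin{array}{c|ccc}
\text{word}&\text{second node}&\text{third node}&\text{fourth and all later nodes}\\\hline
(0,j,0,0)&\sigma hj-2\Phi(j)&2\sigma hj&2\sigma hj\\
(0,j,j,0)&\sigma hj-2\Phi(j)&3\sigma hj+2\Phi(j)&4\sigma hj+4(-1)^i\Phi(j)
\end{array}
\]
In particular, the last three nodes have times
\begin{equation}\label{eq:end}
T+ig^*+\sigma\Xi+(-1)^ie^*+O(h).
\end{equation}
So the arm changes the phase from $e$ to $e^*$, while its total delay is always the same up to $O(h)$. Every time in the arm is $\lambda P^2+O(w^2x^2)$, so a node with offset $j$ has position
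\begin{equation}\label{eq:position}
P-jP/\lambda+O(L).
\end{equation}
All these positions are at most $P+O(w\ell)$, and hence lie below $I$.

Put $\Pi=2ag^*+2\Xi$. A \emph{template} is a sequence of blocks at times $T,T+\Pi,T+2\Pi,\ldots$, with arbitrary phases. Two consecutive blocks are joined by an arm of the first with $\sigma=1$ and an arm of the second with $\sigma=-1$, having the same target phase. The last node of the latter arm is discarded.

\begin{lemma}\label{lem:template}
Choose an option for each slot of a template, and replace the position of every node by a prime in the same cell. If the resulting primes $p_1,\ldots,p_N$ are distinct, then the $A_{p_i}$ can be packed into an interval of length $\sum_i(n-p_i^2)+O(NH+n)$.
\end{lemma}

\begin{proof}
Number the nodes in order of time. Let $\lambda_i,Z_i,t_i,o_i$ be their labels, times, positions and offsets, with $o_i=0$ for slots. Put $\Phi_i=0$ if $o_i=o_{i+1}$, and $\Phi_i=\Phi(j)$ if $\{o_i,o_{i+1}\}=\{0,j\}$. Here $h$ and $\Phi$ refer to the arm in question. The table was chosen so that
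\begin{equation}\label{eq:rec}
Z_{i+1}-Z_{i-1}=2g^*+h(o_{i-1}+2o_i+o_{i+1})-2(\Phi_i-\Phi_{i-1})+O(x\ell).
\end{equation}
Indeed, substitution shows that \eqref{eq:rec} holds without error for each word and either sign, and \eqref{eq:end} deals with the place where two arms meet. Also $Z_{i+1}-Z_i=g^*+O(F)$. Next,
\[
\frac{\lambda_i+\lambda_{i+1}}2\,t_it_{i+1}
=\frac{\lambda_i+\lambda_{i+1}}{2\sqrt{\lambda_i\lambda_{i+1}}}\sqrt{Z_iZ_{i+1}}
=\frac{Z_i+Z_{i+1}}2+\Phi_i+O(w^4x\ell).
\]
To see this, note that the two means of $Z_i,Z_{i+1}$ differ by $O(x\ell)$. If $o_i=o_{i+1}$, the labels differ by $O(w^2)$ and the factor in front of the square root is $1+O(w^4/\kappa^2)$. Otherwise this factor is $1+\Phi_i/(\lambda P^2)$, where $\Phi_i\ll x^2$, and $\sqrt{Z_iZ_{i+1}}=\lambda P^2(1+O(w^2/\kappa))$. By \eqref{eq:position} and \eqref{eq:sizes},
\[
\tfrac12t_i(t_{i-1}+t_{i+1})=P^2-\tfrac h2(o_{i-1}+2o_i+o_{i+1})+O(w^2x\ell).
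\]
Replacing $t_i$ by $p_i$ changes all these expressions, and $\lambda_it_i^2$, by $O(\kappa xG)$. Since $\kappa xG\ge w^5x\ell$, the quantity $\gamma_i$ of Lemma~\ref{lem:chain} equals
\[
g^*+P^2+O(\kappa xG)=n+(1+o(1))H .
\]
We may take $K\ll\kappa$ and $\Delta\ll W\ell$ in that lemma. By \eqref{eq:sizes}, its remaining hypotheses hold when $c_0$ is small, and $\Delta^2\ll x\ell\le H$.
\end{proof}

\subsection{Avoiding the bad cells}

An arm is \emph{free} if $\lambda,j_0,e^*$ are chosen independently and uniformly. If $e$ is also uniform, then the law of $(e,f_0)$ is dominated by the uniform law on $[0,F]\times[F,3F]$. We use this product law in all upper bounds.

For fixed $\lambda$, the offset of any given node satisfies
\begin{equation}\label{eq:offset}
\Pr(\text{offset}=j)\le\frac{(\log x)^{O(1)}}{j+1}.
\end{equation}
This is clear for $0$, $j_0$ and $j_{s+1}$. For the other offsets, suppose that $f_{l-1}$ has density at most $K/(y+h)$ at every $y\ge0$. Then $\Pr(j_l=j)\ll K/(j+1)$, and the density of $f_l$ at $y$ is
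\[
\ll\sum_{j+1\gg y/h}\frac K{h(j+1)^2}\ll\frac K{y+h}.
\]
There are $O(\log\log x)$ steps, so \eqref{eq:offset} follows. For $l\ge2$, the same argument applies if we start from a variable $f_1$ that is uniform on an interval $[0,K_1hW]$.

Call a slot \emph{poor} if at least two of its options lie in $E$. Attach to the block $(T,e)$ two free arms, one of each sign. Let $\rho(T,e)$ be the probability that some slot is poor or some arm node has its position in $E$. Put $\rho=0$ for $T\notin[\kappa P^2,2\kappa P^2]$. The second part of the next lemma will ensure that no prime is out of reach.

\begin{lemma}\label{lem:risk}
The following estimates hold uniformly.

\textup{(i)} For every $T$, the mean of $\rho(T,e)$ over $e\in[0,F]$ is $o(1)$.

\textup{(ii)} For every $t_0\in I$ and every even $i$ with $|i|\le r$, the mean of $\rho(\lambda't_0^2-ig^*-e,\,e)$ over $e\in[0,F]$ and $\lambda'\in\LL\cap[\kappa/2,3\kappa]$ is $o(1)$.
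\end{lemma}

\begin{proof}
Call a random time \emph{spread} if it lies in any given interval of length $x\ell$ with probability $O(x\ell/F)$. For a fixed label, the corresponding position then lies in any given cell with probability $O(\kappa xG/F)=O(G/\Lambda)$. By \eqref{eq:scale}, a slot with spread time has an option with a given label in $E$ with probability $O(\eta L/\Lambda)=O(w^{-8})$.

Now consider an arm node with fixed base label. Suppose that its offset $j$ satisfies \eqref{eq:offset} and that its time is spread given $j$. By \eqref{eq:position}, its cell lies in an interval $K_j$ of length $O(L)$ centred at $P-jP/\lambda$, and each point belongs to $O(w^2)$ of these intervals. Applying \eqref{eq:scale} to dyadic ranges of $j$, we find that the position lies in $E$ with probability at most
\begin{equation}\label{eq:spread}
(\log x)^{O(1)}\sum_j\frac{|E\cap K_j|}{(j+1)\Lambda}\le(\log x)^{O(1)}\frac{w^2\eta L}\Lambda\ll w^{-5}.
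\end{equation}

In (i), once $\lambda,j_0,f_0$ are fixed, every time is a constant plus or minus $e$, and so is spread. There are $O(w^3)$ pairs of a slot and a label, and $O(s)$ arm nodes. This proves (i).

In (ii), the base label of an arm is $\lambda=\lambda'+d$ with $d\asymp w^2$, and an option has label $\lambda'+d'$ with $d'\ll w^2$. We sum over the possible even integers $d$ and $d'$. It then suffices to bound by $O(w^{-5})$ the probability of lying in $E$ for each arm node with $d$ fixed, and for each option with $d'$ fixed. We may omit one value of $d'$ for each slot.

\emph{Odd indices.} Given $\lambda',j_0,f_0$, the time is a constant minus $2e$. It is spread, and the estimates above apply.

A slot or node with even index $i'$ has time $\lambda't_0^2+(i'-i)g^*+\xi$, where $\xi=0$ for slots. There are two further cases.

\emph{Even indices after the word of $j_1$.} Fix $\lambda'$. For the last two even nodes, $\xi=\sigma\Xi+f_0+O(h)$, which is spread. For the others, the offset is a function of $f_1$, and
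\[
\xi=2\sigma hj_0+4\sigma hj_1+4\Phi(j_1)+(\text{a function of }f_1).
\]
The law of $(j_0,j_1,f_1)$ is dominated by a product of uniform laws, with $j_0,j_1\asymp W$ and $0\le f_1\ll hW$. A unit step in $j_1$ changes $\xi$ by $\asymp hW$, and a unit step in $j_0$ changes it by $2h$. So, given $f_1$, only $O(1)$ pairs $(j_0,j_1)$ put $\xi$ in a given interval of length $x\ell$. Since $W^{-2}=x\ell/F$, the time is spread, and \eqref{eq:spread} applies.

\emph{The remaining even indices.} These are the even slots and the first four even nodes of each arm. Here $\xi$ depends only on $\lambda,j_0,j_1$. The law of $(\lambda',j_0,j_1)$ is dominated by a product of uniform laws with $j_0,j_1\asymp W$. Fix $j_0,j_1$, and write the label as $\lambda'+d'$. We have $\xi\ll F$ and $\partial\xi/\partial\lambda'\ll F/\kappa$, so the position $t$ satisfies
\begin{equation}\label{eq:derivative}
\frac{\partial(t^2)}{\partial\lambda'}=\frac{d't_0^2-(i'-i)g^*+O(F)}{(\lambda'+d')^2}.
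\end{equation}
For a slot, all but at most one even $d'$ satisfy $|d't_0^2-(i'-i)g^*|\ge t_0^2$. For a node with offset $0$ this inequality always holds, because $d'=d\asymp w^2$ and $i'-i\ll w$. In these cases \eqref{eq:derivative} has constant sign and size $\gg x^2/\kappa^2$, as $c_0$ is small. So $t$ lies in a given cell with probability $O(G/\ell)$. Since $t=P+O(L)$, it lies in $E$ with probability $O(\eta L/\ell)=O(w^{-8})$.

There remains the even node with offset $j_1$. For it, \eqref{eq:derivative} is $\asymp Wx^2/\kappa^2$, while a unit step in $j_0$ changes $t^2$ by $\asymp x^2/\kappa^2$. Hence only $O(1)$ of the $\asymp\kappa W$ pairs $(\lambda',j_0)$ put $t^2$ in a given interval of length $x^2/\kappa^2$. So $t$ lies in a given cell with probability $O(G/(W\ell))$. Since $t=P+O(W\ell)$, it lies in $E$ with probability $O(\eta)$.
\end{proof}

For a union $U$ of cells of $I$, let $N_U(Z)$ be the number of options of $Z$ in $U$.

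\begin{lemma}\label{lem:options}
Let $Z$ be uniform on $[\kappa P^2/2,3\kappa P^2]$, and put $\mu=|U|/\ell>0$. Then $\Pr(N_U(Z)=0)\ll1/\mu$ and $\E N_U(Z)^2\ll\mu+\mu^2$.
\end{lemma}

\begin{proof}
Let $v$ be uniform on $[0,2P^2]$ and independent of $Z$, and put $\theta=(Z+v)/P^3\asymp1/\ell$. For $t=P+O(L)$,
\[
Z/t^2=Z/P^2-2\theta(t-P)+O(w^4/\kappa).
\]
So, in this range, the solutions of $Z/t^2\in\LL$ correspond to the points of $P+(\alpha+\Z)/\theta$, where $\alpha=Z/(2P^2)-\frac14$, with displacements $O(w^4\ell/\kappa)=o(G)$. The law of $(\theta,\alpha\bmod1)$ is dominated by a product of two uniform laws, and we work with this product.

For a bounded measurable set $V$, let $X_V$ count the points of the progression in $V$. For fixed $\theta$, it has mean $\theta|V|$ and variance $\theta^2\sum_{m\ne0}|\widehat{1_V}(m\theta)|^2$. By Plancherel's theorem, the average of this variance over $\theta$ is
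\[
\ll\frac1\ell\sum_{m\ge1}\frac1m\int_{y\asymp m/\ell}|\widehat{1_V}(y)|^2\,dy\ll\frac{|V|}\ell .
\]
We have $X_{V}\le N_U\le X_{V'}$, where $V$ consists of the middle halves of the cells of $U$ and $V'$ is the $G$-neighbourhood of $U$. Both assertions follow, the first by Chebyshev's inequality.
\end{proof}

\subsection{Assigning the primes}

Call a phase $e$ \emph{safe} at $T$ if $\rho(T,e)\le1/10$. By Lemma~\ref{lem:risk}(i), at least half of the phases are safe, and a block with a safe phase has no poor slot.

We generate a random template as follows. Put $b=\lfloor\kappa P^2/\Pi\rfloor$, and choose an \emph{origin} $T_0$ uniformly in $[\kappa P^2,\kappa P^2+\Pi]$. Place blocks at $T_0+m\Pi$ for $0\le m<b$, with independent phases, each uniform among the safe ones. Join each two consecutive blocks by free arms with a common uniform target phase, conditioned on all their positions avoiding $E$. This event has probability at least $4/5$. Hence, given the origin, the joint law of a phase and an adjacent arm is dominated by that of a uniform phase and a free arm.

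A template has $b(2r+1)\asymp x/\Lambda$ slots. Given the origin, the time of each slot has density at most $2/F$ on an interval of length $F$, and these intervals are disjoint. Therefore
\begin{equation}\label{eq:dom}
\parbox{0.8\textwidth}{given the origin, the time of a uniformly chosen slot has a law dominated by the uniform law in Lemma~\ref{lem:options}.}
\end{equation}

For every window, generate independently $M\asymp L\Lambda/x\gg w^8$ templates, with between $L$ and $2L$ slots in total. Call the first $\lfloor M/(50\log x)\rfloor$ of them \emph{early}.

\begin{lemma}\label{lem:random}
With positive probability, the following statements hold simultaneously, where $U$ runs over all unions of cells of all windows.

\textup{(a)} For every $G$, each $G$-cell contains the positions of at most $G/\log^4x$ arm nodes from windows of scale $G$.

\textup{(b)} If $|U|\le L/\log^2x$, then at most $|U|/(20\log x)$ slots have $c_2w^2$ or more options in $U$.

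\textup{(c)} If $|U|>L/w$, then at most $L/\log^4x$ slots of the window have no option in $U$.

\textup{(d)} If $|U|\le L/w$, then at least $|U|$ slots of early templates have an option in $U$.
\end{lemma}

\begin{proof}
For (a), fix a $G$-cell $C$, and consider a node of a free arm with uniform phase and with $T$ uniform on $[\kappa P^2,\kappa P^2+b\Pi]$. The law of $(\lambda,T)$ is dominated by one in which $T$, given $\lambda$, is uniform on an interval of length $w^2P^2$. Given all other variables, the position then has density $O(1/L)$. By \eqref{eq:position} and \eqref{eq:offset}, it lies in $C$ with probability at most
\[
\frac{G(\log x)^{O(1)}}{L+\operatorname{dist}(C,P)} .
\]
A window has $O(Ls/w)$ arm nodes. By \eqref{eq:sizes}, all windows whose arms can reach $C$ have comparable lengths. Summing over them, we see that the expected count in (a) is at most $G(\log x)^{O(1)}/w$.

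For a fixed origin, the times of a template's arm nodes are spread, so the template contributes $O((x/\Lambda)(G/\Lambda))=O(G/w^6)$ to the conditional expectation. By Chernoff's bound for the independent origins, with probability $1-o(1)$ all these conditional expectations sum to at most $G/\log^5x$, for every $C$ and $G$. Given the origins, the pairs of arms in even places are independent, and so are those in odd places. Each pair has $O(s)$ nodes. A second application of Chernoff's bound gives (a) with probability $1-o(1)$.

Next, let $C$ be a cell of a window and let $i$ be even, $|i|\le r$. Let $Z=T+ig^*+e$, with $T$ uniform as above and $e$ uniform on $[0,F]$. Then $\E N_C(Z)\asymp G/\ell$. The substitution $Z=\lambda't_0^2$, with $t_0\in C$, and Lemma~\ref{lem:risk}(ii) give
\[
\E\bigl[N_C(Z)\rho(T,e)\bigr]=o(G/\ell).
\]
So the safe phases contribute $\gg G/\ell$ to $\E N_C(Z)$. Consequently the sum of $N_C$ over the slots of a random template has mean $\gg xG/(\Lambda\ell)$. By \eqref{eq:dom} and Lemma~\ref{lem:options}, its conditional mean is $O(xG/(\Lambda\ell))$ for every origin. There are $\gg w^7$ early templates. Chernoff's bound therefore shows that, with probability $1-o(1)$, the origins satisfy
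\begin{equation}\label{eq:reach}
\sum_{\text{early slots }Z}\E\bigl[N_C(Z)\bigm|\text{origins}\bigr]\gg\frac L{\log x}\cdot\frac G\ell
\end{equation}
for every cell $C$ of every window.

Fix such origins, and put $\mu=|U|/\ell$. By \eqref{eq:dom} and Lemma~\ref{lem:options}, the count in (b) has mean $O(L(\mu+\mu^2)/w^4)=O(|U|/\log^2x)$, and the count in (c) has mean $O(L/w)$. In (d) we have $\mu\ll w$. Summing \eqref{eq:reach} over the cells of $U$ and applying the Cauchy--Schwarz inequality, we find that the count in (d) has mean
\[
\gg\frac L{\log x}\cdot\frac{\mu^2}{\mu+\mu^2}\gg\frac{w|U|}{\log x}.
\]
The blocks are independent, and each contributes $O(w)$ to these counts. So each statement fails for a given $U$ with probability at most $\exp(-|U|/(w\log^5x))$. There are at most $x^v$ sets $U$ with $v$ cells in a given window, and they have $|U|=vG\ge vw^{11}$. The union bound completes the proof.
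\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Fix templates as in Lemma~\ref{lem:random}. Number the primes in increasing order, and let $\cR_G$ consist of those whose number is congruent to $\log_2G$ modulo $\lceil\log^2x\rceil$. These \emph{reserves} are disjoint for distinct powers of two $G\le x$. A good $G$-cell contains at least $G/(20\log^3x)$ primes of $\cR_G$. By (a), we can therefore assign distinct primes to all arm nodes, each in the cell of its node and in the reserve of the corresponding scale. All the reserves together contain at most half of the primes of any good cell.

We process the windows from top to bottom. When we reach $I$, some of its reserve primes have been used by arms of higher windows. Let $N$ be the number of its unused primes. Each good cell still contains at least $G/(20\log x)$ of them, and $L/(20\log x)\le N\le L$ because every $G^*$-cell is good. Take whole blocks from the templates of $I$, in order, until the number $N'$ of slots taken satisfies $N-2r\le N'\le N$. This includes all the early templates. We use the arms that join these blocks; their primes lie below $I$.

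Declare a slot adjacent to the unused primes in the cells of its options. We verify Hall's condition for a set $\mathcal S$ of the $N'$ slots. Let $V$ be the union of the good cells containing an option of some slot of $\mathcal S$. Let $U$ be the union of the cells of $I$ containing no such option.
\begin{itemize}
\item Suppose that $|V|\le L/\log^2x$. No slot is poor, so (b) gives $\#\mathcal S\le|V|/(20\log x)$. This is at most the number of unused primes in $V$.
\item Suppose that $|V|>L/\log^2x$ and $|U|>L/w$. Then (c) gives $\#\mathcal S\le L/\log^4x$, which is again at most that number.
\item Suppose that $|U|\le L/w$. Then (d) gives $\#\mathcal S\le N'-|U|$, and $\mathcal S$ has at least $N-|U|$ neighbours.
\end{itemize}
So the slots can be matched to distinct unused primes. Pack each template by Lemma~\ref{lem:template}, and give the at most $2r$ remaining primes of $I$ their own intervals.

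The primes above $x-Y_0$ are packed by Lemma~\ref{lem:top}, at a cost of $O(w^{10}x^2\Lambda)$. At most $G^*+1$ further primes up to $u$ lie above the top window, and they receive their own intervals. Let $\cQ$ be the set of all primes used. By \eqref{eq:sizes} and \eqref{eq:position}, they all exceed $x/\sqrt2-Y_0$.

There are $O(\Lambda)$ templates and $O(x/\Lambda)$ windows in total. The length of our packing thus exceeds $\sum_{p\in\cQ}(n-p^2)$ by
\[
O\Bigl(w^{10}x^2\Lambda+\sum_I LH\Bigr).
\]
Consider the windows with $Y$ in a given dyadic range. Those whose scale is the smallest allowed power of two contribute $O(Y\cdot w^6x\ell)=O(w^6x^2\Lambda)$ to the last sum. If a window has a larger scale $2G$, then \eqref{eq:scale} fails for $G$. The Hardy--Littlewood maximal function of $1_{E_G}$ is then $\gg\eta$ throughout the window. By the weak type $(1,1)$ inequality and Lemma~\ref{lem:cells}, these windows have total length $O(x^{1+\nu}w/(G\eta))$. They contribute
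\[
\ll w\kappa xG\cdot\frac{x^{1+\nu}w}{G\eta}\asymp\frac{w^{12}x^{3+\nu}}\Lambda=w^6x^2\Lambda .
\]
There are $O(\log^2x)$ choices of the dyadic range and of $G$, so the proposition follows.
\end{proof}

\section{The bounded-diameter model}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The lower bounds follow from Lemma~\ref{lem:lower} and $\cP(u)\subseteq[k]$.

For the upper bound, put $X=\min\{k,x\log^3x\}$. Let $\cQ$ be the set from Proposition~\ref{prop:large} if $k>x/\sqrt2$, and let $\cQ$ be empty otherwise. Give $A_1$ its own interval. Write each $d$ with $2\le d\le X$ as $d=mp$, where $p=P^+(d)$.

The differences with $p\le X^{2/3}$ need one interval of length $n$ for each $p$, by Lemma~\ref{lem:smooth}. The resulting length is $\Sigma(n,X^{2/3})+O(X^2)$. The differences with $X^{2/3}<p\le x/\sqrt2$ and $p\notin\cQ$ are packed by Lemma~\ref{lem:small}. Its condition on consecutive primes holds by Bertrand's postulate and $Y_0=o(x)$. The resulting length is the sum of $n-p^2$ over these primes, plus $O(X^2)$. If $k\le x/\sqrt2$, this covers all differences and gives $m_k(n)\le\Sigma(n,k)+O(n)$.

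Now let $k>x/\sqrt2$. The differences $p\in\cQ$ are packed by Proposition~\ref{prop:large}. Every other remaining $d\le X$ has $p>x/\sqrt2-Y_0$, and hence $m\ll\log^3x$. As observed in \cite{ADGP}, for fixed $m$ the unshifted progressions $A_{mp}$ with $mp^2>n$ are pairwise disjoint. All of these cost $O(n\log^3x)$. This leaves only the differences $2p$ with $x/\sqrt2-Y_0<p\le x/\sqrt2$. Apply Lemma~\ref{lem:top} with $\lfloor n/2\rfloor$ in place of $n$, and dilate the packing by $2$. The cost is $O(n+xY_0^2)$.

Thus all $d\le X$ are packed into an interval of length
\[
N=\Sigma(n,u)+O(w^{10}x^2\Lambda)=\Sigma(n,u)+O\bigl(x^{(5+\nu)/2}w^{13}\bigr).
\]
If $k>X$, then $u=x$ and $N\gg x^3/\log x$. We insert the remaining progressions greedily, as in \cite{ADGP}. At most $n(1+\log n)$ points are ever occupied. For $d>X$, they forbid at most $n^2(1+\log n)/d\ll x^3/\log^2x$ of the at least $N-n$ available shifts of $A_d$. So no further space is needed. The two permitted choices of $w$ give the two stated error terms.
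\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:RH}]
Partial summation and the estimate $\pi(t)=\li(t)+O(t^\Theta\log t)$ give
\[
\Sigma(n,u)=n\li(u)-\li(u^3)+O(n^{1+\Theta/2}\log n).
\]
Since $(5+\nu)/4\le13/12+\Theta/3\le1+\Theta/2$, the upper bounds follow from Theorem~\ref{thm:sum}.

For the lower bounds, apply the last assertion of Theorem~\ref{thm:sum} with $n=4k^2$ and $n=9k^2$. Subtracting the two formulas gives
\[
R_k(9k^2)-R_k(4k^2)=5k^2\bigl(\pi(k)-\li(k)\bigr)+O(k^2).
\]
By the classical oscillation theorems \cite[Chapter~15]{MV}, $|\pi(k)-\li(k)|$ exceeds $k^{\Theta-\eps}$ for infinitely many $k$, and it is $\gg k^{1/2}\log\log\log k/\log k$ for infinitely many $k$. This proves Theorem~\ref{thm:sharp}. The corollary is the case $\Theta=1/2$.
\end{proof}

The lower bound for $R(n)$ is attained at $k=\sqrt n/2$ or $k=\sqrt n/3$, inside the transition range of \eqref{eq:HLZ}. We have not proved that the exponent is optimal for $k=n$ alone. The true order of $m(n)-\Sigma(n,\sqrt n)$ also remains open. Within our construction, each chain costs an extra $O(n)$, and the freedom to change labels costs about $x^2/\kappa$ for each prime. These losses balance against the rounding to primes at $n^{5/4}$, so a smaller exponent would need a further idea.

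\end{document}
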